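# A short proof of Suzuki's theorem on minimal ambient nuclear C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki proved that every infinite free product $\Gamma$ with the approximation property acts amenably on the Cantor set $X$ so that no C\*-algebra lies strictly between $C_r^*(\Gamma)$ and $C(X)\rtimes_r\Gamma$. We give a short proof. The action is defined by a formula, and the intermediate algebras are determined by one weak limit of conjugates. The proof uses no Baire category argument, no Powers averaging and no classification of the invariant subspaces of $C(X)$.

## 1. Introduction

All groups are countable and discrete. We prove the Main Theorem of [S1].

**Theorem (Suzuki).** *Let $\Gamma=\Gamma_1*\Gamma_2*\cdots$ be a free product of infinitely many nontrivial groups, and suppose that $\Gamma$ has the approximation property (AP). Then there is an amenable action of $\Gamma$ on the Cantor set $X$ such that the inclusion*
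$$C_r^*(\Gamma)\subset C(X)\rtimes_r\Gamma$$
*has no proper intermediate C\*-algebra. In particular, $C(X)\rtimes_r\Gamma$ is a minimal ambient nuclear C\*-algebra of the non-nuclear C\*-algebra $C_r^*(\Gamma)$.*

By standard permanence properties, $\Gamma$ has the AP if and only if every $\Gamma_k$ does [BO, §12.4].

### Previous work

Suzuki's proof has four parts.

1. Free amenable actions are generic among Cantor actions [S1, §2].
2. A transitivity property $\mathcal R$ is also generic. This requires regrouping the factors to obtain elements of infinite order, and constructing auxiliary actions of the factors [S1, 3.1–3.3]. Baire's theorem then produces the action.
3. Two averaging arguments classify the closed invariant subspaces of $C(X)$ [S1, 3.7].
4. A Powers lemma [P], adapted to stabilizers of clopen sets, is iterated to remove the Fourier coefficients at $g\neq e$ [S1, 3.8–3.9].

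I know of no other proof of the full statement, but there are several related results.

- For $\mathbb F_\infty$, Suzuki [S3] constructed minimal ambient nuclear algebras without Baire's theorem. He replaced $C(X)$ by a Kirchberg algebra and kept analogues of parts 3 and 4.
- Amrutam [A] and Amrutam–Glasner–Glasner [AGG] developed averaging as in part 4 into general criteria, based on plump subgroups and plump sets, for intermediate algebras to be crossed products.
- Houdayer–Le Bars [HL] classified the intermediate algebras for boundary actions of irreducible lattices in products of rank-one groups. They combine a commutative factor theorem with Powers averaging.

### What is new

A *4-partition* of $X$ is an ordered partition $(P_0,P_1,Q_0,Q_1)$ into nonempty clopen sets. A homeomorphism $t$ *compresses* it if $tP_0\subset Q_0$ and $tP_1\subset Q_1$. We use the following condition on an action of $\Gamma$.

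> **(C)** Every 4-partition of $X$ is compressed by some element of $\Gamma$.

The theorem follows from two propositions. Here $E\colon C(X)\rtimes_r\Gamma\to C(X)$ is the canonical conditional expectation.

**Proposition 1.** *Every exact free product of infinitely many nontrivial groups has a free amenable action on the Cantor set satisfying (C).*

**Proposition 2.** *Let any group $\Gamma$ act freely on the Cantor set $X$, and assume (C). If $A$ is a C\*-algebra with $C_r^*(\Gamma)\subset A\subset C(X)\rtimes_r\Gamma$ and $E(A)\neq\mathbb C$, then $A=C(X)\rtimes_r\Gamma$.*

Proposition 1 replaces parts 1 and 2. Every nontrivial homeomorphism, even an involution, compresses some 4-partition. It therefore suffices to start from one amenable action and conjugate each free factor.

Proposition 2 replaces parts 3 and 4. Every nontrivial projection of $C(X)$ turns out to be a weak limit of conjugates of a single element of $A$. This argument does not involve free products.

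The remaining ingredients are standard facts that [S1] also uses, and they are collected in §2. Section 5 is not needed for the theorem. It shows that the method also gives genericity and Suzuki's theorem for all actions with property $\mathcal R$.

### Sources of ideas

The devices of keeping an amenable action in a distant coordinate and of assigning tasks to free factors come from [S1, 2.2 and 3.3] and [S3]. Ozawa and Suzuki [OS, §6] give a related Baire-free construction of minimal amenable actions of free groups of infinite rank.

Step 2 in §4 is a two-point version of an argument with states from Haagerup's work on C\*-simplicity [H]; see also [AGG]. In [HL], as here, the same group elements both reshape $E(a)$ and remove the other Fourier coefficients.

## 2. Standard facts

We write $u_g$ for the canonical unitaries of $C(X)\rtimes_r\Gamma$. Thus $u_g^*fu_g=f\circ g$ and $E(fu_g)=\delta_{g,e}f$ for $f\in C(X)$.

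An action on a compact space $X$ is *amenable* if for every finite $F\subset\Gamma$ and every $\varepsilon>0$ there is a continuous map $\mu\colon X\to\operatorname{Prob}(\Gamma)$ with
$$\|g\mu(x)-\mu(gx)\|_1<\varepsilon\qquad(g\in F,\ x\in X).\tag{1}$$
On $\operatorname{Prob}(\Gamma)$, the pointwise and $\ell^1$ topologies agree.

A group has the *AP* if there is a net of finitely supported functions $\omega_i\colon\Gamma\to\mathbb C$ whose multipliers $m_i(\lambda_g)=\omega_i(g)\lambda_g$ satisfy $m_i\otimes\mathrm{id}\to\mathrm{id}$ pointwise in norm on $C_r^*(\Gamma)\otimes_{\min}\mathbb B(\ell^2)$. See [HK, Theorem 1.9] or [S2, Definition 2.3].

We quote three textbook results.

- Groups with the AP are exact [BO, §12.4].
- An exact group $\Gamma$ acts amenably on its Stone–Čech compactification $\beta\Gamma$ ([O]; [BO, Theorem 5.1.7]).
- The reduced crossed product of an amenable action on a compact space is nuclear, while $C_r^*(\Gamma)$ is nuclear only if $\Gamma$ is amenable [BO, Theorems 4.3.4 and 2.6.8].

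The next two facts are also known; see [RS, §6] for the first, and [Z] and [S2, Proposition 3.4] for the second. We include the usual proofs.

**Fact A.** *An exact group $\Gamma$ has a free amenable action on the Cantor set.*

*Proof.* Take a sequence of maps $\mu_n\colon\beta\Gamma\to\operatorname{Prob}(\Gamma)$ witnessing amenability. For each $g\ne e$, choose $c_g\colon\Gamma\to\{0,1,2\}$ with $|c_g\circ g-c_g|\geq1$. This is possible because each $\langle g\rangle$-orbit is a line or a cycle.

The countably many functions $c_g$ and $\mu_n(\cdot)(g)$ in $\ell^\infty(\Gamma)=C(\beta\Gamma)$ are uniform limits of simple functions. So they lie in an invariant unital C\*-subalgebra $C(Z)$ generated by countably many projections. The space $Z$ is compact, metrizable and totally disconnected. The functions $c_g$ show that the action on $Z$ is free, and the maps $\mu_n$ show that it is amenable. Now take the product of $Z$ with a Cantor set carrying the trivial action. ∎

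**Fact B.** *Let $\Gamma$ have the AP and act on the Cantor set $X$. If $b\in B=C(X)\rtimes_r\Gamma$ and $E(bu_g^*)\in\mathbb C$ for all $g\in\Gamma$, then $b\in C_r^*(\Gamma)$.*

*Proof.* By Fell's absorption principle [BO, Proposition 4.1.7], the formula $\delta(fu_g)=\lambda_g\otimes fu_g$ defines an isometric embedding $\delta\colon B\to C_r^*(\Gamma)\otimes_{\min}B$. The elements $b_i=\sum_g\omega_i(g)E(bu_g^*)u_g$ lie in $C_r^*(\Gamma)$. Since $B$ embeds in $\mathbb B(\ell^2)$, we have $\delta(b_i)=(m_i\otimes\mathrm{id})\delta(b)\to\delta(b)$. Hence $b_i\to b$. ∎

## 3. The action

*Proof of Proposition 1.* Let $\Gamma=\Gamma_1*\Gamma_2*\cdots$ act freely and amenably on a Cantor set $Y$ (Fact A). Let $\sigma$ be the diagonal action on the Cantor set $X=Y^{\mathbb N}$.

Call a homeomorphism of $X$ *finitary* if it has the form $h\times\mathrm{id}$ with $h\in\operatorname{Homeo}(Y^m)$ for some $m$. Any 4-partition can be carried to any other by a finitary homeomorphism. Indeed, for some $m$ the eight sets depend only on the first $m$ coordinates, and all nonempty clopen subsets of $Y^m$ are homeomorphic.

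There are countably many 4-partitions of $X$; list them as $\pi_1,\pi_2,\dots$. For each $k$, pick $s_k\in\Gamma_k\setminus\{e\}$. Choose a nonempty clopen set $C$ disjoint from $\sigma_{s_k}C$, and split it into nonempty clopen sets $C_0,C_1$. Then $\sigma_{s_k}$ compresses the 4-partition
$$\bigl(C_0,\ C_1,\ \sigma_{s_k}C_0,\ X\setminus(C\cup\sigma_{s_k}C_0)\bigr).$$
Let $h_k$ be a finitary homeomorphism carrying this 4-partition to $\pi_k$. Define an action $\alpha$ of the free product by
$$\alpha_g=h_k\,\sigma_g\,h_k^{-1}\qquad(g\in\Gamma_k).$$
Then $\alpha_{s_k}$ compresses $\pi_k$, so (C) holds.

For each $g\in\Gamma$ there is $m(g)$ such that
$$(\alpha_gx)_m=g\,x_m\qquad(x\in X,\ m\geq m(g)).\tag{2}$$
This holds for $g\in\Gamma_k$ because $h_k$ is finitary, and it passes to products. Since the action on $Y$ is free, (2) shows that $\alpha$ is free.

Finally, suppose that $\mu$ satisfies (1) on $Y$ for given $F$ and $\varepsilon$. By (2), the map $x\mapsto\mu(x_m)$ satisfies (1) for $\alpha$ once $m\geq\max_{g\in F}m(g)$. So $\alpha$ is amenable. ∎

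## 4. The intermediate algebras

*Proof of Proposition 2.* Put $B=C(X)\rtimes_r\Gamma$. Choose $a\in A$ with $E(a)$ nonconstant, and fix $x_0\in X$. The set where $E(a)$ differs from $E(a)(x_0)$ is open and nonempty, hence uncountable. So it contains a point $x_1\notin\Gamma x_0$. After subtracting a scalar from $a$ and rescaling, we may assume that
$$E(a)(x_0)=0,\qquad E(a)(x_1)=1.$$

Let $X=U_0\sqcup U_1$ be any partition into nonempty clopen sets. Let $\tau\colon X\to X$ be the continuous map equal to $x_j$ on $U_j$. Then $E(a)\circ\tau=1_{U_1}$.

**Step 1.** *There are $t_n\in\Gamma$ with $t_nx\to\tau(x)$ for every $x\in X$.*

For $j=0,1$, choose a strictly decreasing base $V_j^1\supsetneq V_j^2\supsetneq\cdots$ of clopen neighbourhoods of $x_j$. Take $V_0^1$ and $V_1^1$ disjoint, and so small that their union contains neither $U_0$ nor $U_1$. Put
$$Q_j^n=V_j^n\setminus V_j^{n+1},\qquad P_j^n=U_j\setminus(Q_0^n\cup Q_1^n).$$
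By (C), some $t_n\in\Gamma$ compresses the 4-partition $(P_0^n,P_1^n,Q_0^n,Q_1^n)$. A point $x\in U_j$ lies in $Q_0^n\cup Q_1^n$ for at most one $n$. For every other $n$ we have $x\in P_j^n$, so $t_nx\in V_j^n$. Thus $t_nx\to x_j$.

**Step 2.** *For every $b\in B$, we have $u_{t_n}^*bu_{t_n}\to E(b)\circ\tau$ weakly in $B$.*

States span $B^*$. So fix a state $\varphi$, and define states $\varphi_n(b)=\varphi(u_{t_n}^*bu_{t_n})$. We must show that $\varphi_n(b)\to\varphi(E(b)\circ\tau)$. By linearity and density, we may assume that $b=fu_g$ with $f\in C(X)$.

If $g=e$, the claim reads $\varphi(f\circ t_n)\to\varphi(f\circ\tau)$. On $C(X)$, the state $\varphi$ is integration against a probability measure. So the claim follows from Step 1 and dominated convergence.

Let $g\neq e$. The action is free and $x_0,x_1$ lie in different orbits, so $g$ moves the set $\{x_0,x_1\}$ off itself. Choose a clopen set $W\supset\{x_0,x_1\}$ with $gW\cap W=\emptyset$, and put $q=1-1_W$. Then $1_Wb1_W=0$, so $b=qb+(1-q)bq$. The Cauchy–Schwarz inequality gives
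$$|\varphi_n(b)|\leq2\|b\|\,\varphi_n(q)^{1/2}.\tag{3}$$
By the case $g=e$, we have $\varphi_n(q)\to\varphi(q\circ\tau)=0$. Hence $\varphi_n(b)\to0$, as required.

**Conclusion.** The elements $u_{t_n}^*au_{t_n}$ lie in $A$ and converge weakly to $1_{U_1}$. A norm-closed subspace is weakly closed, so $1_{U_1}\in A$. As $U_1$ varies, these projections span a dense subspace of $C(X)$. Thus $A$ contains both $C(X)$ and $C_r^*(\Gamma)$, and $A=B$. ∎

*Proof of the Theorem.* Since $\Gamma$ has the AP, it is exact. Take the action given by Proposition 1, and let $A$ be an intermediate C\*-algebra.

If $E(A)\neq\mathbb C$, then $A=C(X)\rtimes_r\Gamma$ by Proposition 2. Otherwise $E(au_g^*)\in E(A)=\mathbb C$ for all $a\in A$ and $g\in\Gamma$, so $A=C_r^*(\Gamma)$ by Fact B.

The crossed product is nuclear because the action is amenable. The algebra $C_r^*(\Gamma)$ is not nuclear because $s_1s_2$ and $s_3s_4$ generate a free subgroup of rank two. ∎

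## 5. Two complements

Let $\Gamma$ be as in the Theorem.

### Genericity

Give $\operatorname{Hom}(\Gamma,\operatorname{Homeo}(X))$ the topology of uniform convergence for each group element, as in [S1]. A basic neighbourhood of an action $\gamma$ consists of the actions $\alpha$ with $\alpha_gU=\gamma_gU$ for all $g\in F$ and $U\in\mathcal U$. Here $F\subset\Gamma$ is finite and $\mathcal U$ is a finite family of clopen sets.

**Claim.** *The free amenable actions satisfying (C) form a dense $G_\delta$ set. Hence a generic Cantor action satisfies the conclusion of the Theorem.*

*Proof.* Each of the following conditions is open:

- a given $g\neq e$ has no fixed point;
- a given 4-partition is compressed by some group element;
- for given $F$ and $\varepsilon$, some $\mu$ satisfies (1).

For the last condition, use compactness of $X$ and uniform continuity of $\mu$. Our set is a countable intersection of such conditions, so it is $G_\delta$.

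For density, let $\gamma$, $F$ and $\mathcal U$ be given, with $F\subset\Gamma_1*\cdots*\Gamma_N$. Run the construction of §3 with $(X,\gamma)\times Y$ in place of $Y$. Take $h_k=\mathrm{id}$ for $k\leq N$, and list the 4-partitions using the indices $k>N$. This gives a free amenable action $\alpha$ satisfying (C) on a Cantor set $X'$. A coordinate projection $p\colon X'\to X$ satisfies $p\alpha_g=\gamma_gp$ for all $g\in F$.

Choose a homeomorphism $\theta\colon X'\to X$ with $\theta^{-1}D=p^{-1}D$ for each atom $D$ of the finite Boolean algebra generated by the sets $U$ and $\gamma_gU$, where $g\in F$ and $U\in\mathcal U$. Then $\theta\alpha_g\theta^{-1}U=\gamma_gU$ for all such $g$ and $U$. ∎

### Actions with property $\mathcal R$

Suzuki's property $\mathcal R$ asks that every finite list of disjoint nonempty proper clopen sets be cyclically permuted by an infinite-order element of $\Gamma_k$, for infinitely many $k$. Such actions need not be free.

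**Claim** ([S1, Theorem 3.9]). *For an action with property $\mathcal R$, there is no proper intermediate C\*-algebra.*

*Proof.* Apply $\mathcal R$ to the list $(P_0,Q_0,P_1,Q_1)$. This gives (C), and it lets us take $t_n\in\Gamma_{k_n}\setminus\{e\}$ with $k_1<k_2<\cdots$ in Step 1. Freeness was used only to show that $\varphi_n(b)\to0$ for $b=fu_g$ with $g\neq e$. We reprove this.

Represent $B$ regularly on $\ell^2(\Gamma,H)$, and extend $\varphi$ to a state on all bounded operators. Let $D_n$ be the set of reduced words beginning with a letter of $\Gamma_{k_n}$, and let $d_n$ be the projection onto $\ell^2(D_n,H)$. The $d_n$ commute with $C(X)$. They are pairwise orthogonal, so $\varphi(d_n)\to0$.

For large $n$, the word $g$ has no letter from $\Gamma_{k_n}$, and then $t_n^{-1}gt_n(\Gamma\setminus D_n)\subset D_n$. Hence $(1-d_n)u_{t_n}^*bu_{t_n}(1-d_n)=0$. As in (3), we get $|\varphi_n(b)|\leq2\|b\|\varphi(d_n)^{1/2}\to0$. ∎
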